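\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of global strong solvability for the\\
two-dimensional compressible Navier--Stokes equations\\
with linear bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vaigant--Kazhikhov model describes a planar barotropic fluid whose
shear viscosity is constant and whose bulk viscosity is $\rho^\beta$.
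Global strong solutions with large data were obtained by
Vaigant--Kazhikhov for $\beta>3$, by Huang--Li for $\beta>4/3$, and by
Fan--Jiang--Li--L\"u for $\beta>1$. The case $\beta=1$ was recently
settled by Fan--Huang--Lei on the torus and by Li--Liang--Ye in the
plane. We give a short proof of the full theorem of Fan--Huang--Lei,
which covers every $\gamma>1$ and allows vacuum. The density is bounded
in two steps. First, Lions' test function shows that
$\rho^{2\gamma-1}$ is integrable in space and time, so the energy of the
effective viscous flux is integrable in time. Second, the
Cauchy--Pompeiu formula leads to a single inequality
$\Phi'\le C\kappa\,\Phi\log\Phi$, where $\kappa$ is integrable and
$\Phi$ dominates the density. The argument is the same for all
$\gamma>1$ and starts at $t=0$. It needs no commutator theorem,
Hardy--BMO duality, pressure damping, or decomposition into density
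levels.
\end{abstract}

\noindent\textbf{MSC (2020)}\quad 35Q30, 35B45, 76N10.\par
\noindent\textbf{Keywords}\quad Vaigant--Kazhikhov model, linear bulk
viscosity, effective viscous flux, large strong solutions, vacuum.

{\small\tableofcontents}

\section{Introduction and main results}\label{sec:1}

A viscous barotropic fluid on the torus $\TT=\mathbb{R}^2/\mathbb{Z}^2$,
with density $\rho\ge0$ and velocity $u=(u_1,u_2)$, is governed by
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
 &\rho_t+\dv(\rho u)=0,\\
 &(\rho u)_t+\dv(\rho u\otimes u)+\nabla P
   =\mu\Delta u+\nabla\bigl((\mu+\lambda(\rho))\dv u\bigr).
\end{aligned}
\right.
\end{equation}
This paper concerns the constitutive laws
\begin{equation}\label{eq:laws}
 \mu=\text{const}>0,\qquad \lambda(\rho)=\rho,\qquad
 P=\rho^\gamma,\quad\gamma>1,
\end{equation}
and the initial conditions
\begin{equation}\label{eq:data}
 \rho|_{t=0}=\rho_0,\qquad (\rho u)|_{t=0}=\rho_0u_0 .
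\end{equation}

The large-data theory for $\lambda=\rho^\beta$ began with Vaigant and
Kazhikhov~\cite{VK}, who treated $\beta>3$ and positive densities.
Jiu--Wang--Xin~\cite{JWX} admitted vacuum in the same range. Huang and
Li reached $\beta>4/3$ on the torus~\cite{HL} and in the
plane~\cite{HL2}, and Fan--Li--Li~\cite{FLL} did so in bounded domains
with slip conditions. Fan--Jiang--Li--L\"u~\cite{FJLL,FJLL2} then covered
every $\beta>1$, as well as $\lambda=\rho\log^\alpha(e+\rho)$ with
$\alpha>1/2$.

Two recent papers reach $\beta=1$. Fan--Huang--Lei~\cite{FHL} work on
the torus. For $\gamma\le2$ they rely on a double-commutator estimate.
For $\gamma>2$ they correct the flux energy, divide the time interval
into two sets, and estimate the positive variation of a pressure
integral. Li--Liang--Ye~\cite{LLY} work in the plane. They bound the
moments of $\rho$ by small powers of $\sup\rho$, using a commutator
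theorem and Trudinger's inequality. With the help of pressure damping,
they then sum the dissipation needed to cross dyadic density levels.
In both papers the main estimate starts from a positive time. Our aim is
a proof of the periodic theorem that needs none of these devices.

\subsection{Main theorem}

Integrals without a domain are taken over $\TT$, and repeated indices
are summed. Our notation is
\begin{gather*}
 \bar f=\int f\,dx,\qquad \|f\|_p=\|f\|_{L^p(\TT)},\qquad
 \dot f=D_tf=f_t+u\cdot\nabla f,\\
 \nabla^\perp=(\partial_2,-\partial_1),\qquad
 \curl w=\nabla^\perp\cdot w=\partial_2w_1-\partial_1w_2 .
\end{gather*}
A strong solution satisfies \eqref{eq:system} almost everywhere. The
result we prove is \cite[Theorem~1.1]{FHL}.

\begin{theorem}\label{thm:main}
Let \eqref{eq:laws} hold, let $2<q<\infty$, and let
\begin{equation}\label{eq:hyp}
 0\le\rho_0\in W^{1,q},\qquad u_0\in H^1,\qquad M:=\int\rho_0\,dx>0 .
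\end{equation}
There is exactly one strong solution of
\eqref{eq:system}--\eqref{eq:data} on $\TT\times(0,\infty)$ such that,
for every finite $T$,
\begin{equation}\label{eq:class}
\left\{
\begin{aligned}
 &\rho\in C([0,T];W^{1,q}),\qquad \rho_t\in L^\infty(0,T;L^2),\\
 &u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^{(q+1)/q}(0,T;W^{2,q}),\\
 &\sqrt t\,u\in L^2(0,T;W^{2,q}),\qquad \sqrt t\,u_t\in L^2(0,T;H^1),\\
 &\sqrt\rho\,u_t\in L^2(0,T;L^2),\qquad \nabla u\in L^1(0,T;L^\infty).
\end{aligned}
\right.
\end{equation}
Its density obeys
\begin{equation}\label{eq:mainbound}
 \sup_{0\le t\le T}\|\rho(t)\|_\infty\le C_T,
\end{equation}
where $C_T$ is determined by $T$, $\mu$, $\gamma$, $M$,
$\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$.
\end{theorem}

\begin{remark}\label{rem:trace}
In the class \eqref{eq:class} one has
$(\rho u)_t=\rho_tu+\rho u_t\in L^2(0,T;L^2)$. Hence
$\rho u\in C([0,T];L^2)$, which gives \eqref{eq:data} its meaning.
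\end{remark}

\subsection{Proof strategy}

The difficulty lies in \eqref{eq:mainbound}. Let
$G=(2\mu+\rho)\dv u-P$ be the effective viscous flux and let
$\omega=\curl u$. We work with
\[
 H=\|(G,\mu\omega)\|_\infty,\qquad
 E=4+\int\Bigl(\frac{G^2}{2\mu+\rho}+\mu\omega^2+\rho^{2\gamma-1}\Bigr)dx .
\]

The first step shows that $\int_0^TE\,dt\le C$ for \emph{every}
$\gamma>1$. In \cite{FHL} such a bound is available beforehand only for
$\gamma\le2$, which is why a second argument is needed there. We test
the momentum equation with a gradient field whose divergence is
$\rho^{\gamma-1}$ minus its mean. The method is due to
Lions~\cite[Chapter~7]{Lions}, and $2\gamma-1$ is the planar value of
his exponent for constant viscosities. Other functions of $\rho$ are
tested in this way in \cite{FJLL,LLY}. What matters here is that, with
the power $\gamma-1$, both the convective term and the linear bulk
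viscosity are controlled by the basic energy. The commutator that arises
is estimated through its first derivatives, in the manner of
\cite[Section~2.1]{FJLL2}.

In the second step we bound the nonlinear terms of the flux energy
identity by $HE$ and do not estimate them further. Since
$\dot\rho\le H$ as well, the one quantity $H$ controls the growth of
both $\rho$ and $\log E$. We therefore replace the maximum of the
density by
\[
 R(t)=4+\|\rho_0\|_\infty+\int_0^tH\,ds .
\]
Adding to $R+\log E$ a weighted logarithm of the acceleration energy, we
get a function $\Phi\ge R$ and a dissipation $Z\ge0$ with
\[
 \Phi'+cZ\le C(H+E),\qquad
 H\le C\eps Z+C_\eps\,\kappa\,R\log R,\qquad \int_0^T\kappa\,dt\le C .
\]
The bound for $H$ comes from the Cauchy--Pompeiu formula. These three
inequalities bound $\log\log\Phi$. The acceleration energy is weighted
by a multiple of $\int_0^tE\,ds$ rather than by $t$. This choice makes
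$\kappa$ integrable down to $t=0$, so no separate short-time argument is
required.

Several ingredients of the second step have earlier sources. The flux
energy goes back to \cite{VK}, the use of its logarithm to
\cite{Desjardins,Perepelitsa,HL}, and the acceleration estimate to
Hoff~\cite{Hoff}. Fan--Jiang--Li--L\"u~\cite{FJLL} discovered that an
acceleration estimate with polynomial loss in $R$ lets one pass from
$\|\nabla G\|_2$ to $\|G\|_\infty$ at the cost of $\sqrt{\log R}$.
Lemma~\ref{lem:H} is a version of their idea. Monotone time-dependent
weights and exponents are used in \cite{FHL}, and both \cite{FHL} and
\cite{LLY} conclude from the divergence of $\int^\infty dR/(R\log R)$.

Section~\ref{sec:2} states the classical results that we quote; nothing
from \cite{FHL,LLY,FJLL,FJLL2} is assumed. The density bound occupies
Section~\ref{sec:3}. Sections~\ref{sec:4} and~\ref{sec:5} derive the
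rest of the theorem along known lines, and are included to make the
proof complete.

\section{Preliminaries}\label{sec:2}

The only existence result we use is the local theory for positive
densities. It is stated for $\lambda=\rho^\beta$, $\beta>0$, in
\cite[Lemma~2.1]{HL} and goes back to \cite{Solonnikov,SS}.

\begin{lemma}\label{lem:local}
Let $\rho_0,u_0\in H^2$ and $\inf\rho_0>0$. For some $T_0>0$, problem
\eqref{eq:system}--\eqref{eq:data} has a unique strong solution on
$[0,T_0]$ with
\begin{equation}\label{eq:localclass}
\begin{gathered}
 \rho\in C([0,T_0];H^2),\qquad \rho_t\in C([0,T_0];H^1),\qquad
 \inf\rho>0,\\
 u\in L^2(0,T_0;H^3),\qquad u_t\in L^2(0,T_0;H^1).
\end{gathered}
\end{equation}
The time $T_0$ is determined by $\mu$, $\gamma$ and upper bounds for
$\|\rho_0\|_{H^2}$, $\|u_0\|_{H^2}$ and $1/\inf\rho_0$.
\end{lemma}

Next come the Calder\'on--Zygmund, Gagliardo--Nirenberg, weighted
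Poincar\'e and Beale--Kato--Majda inequalities. The last three are
recorded for $\TT$ in \cite[Section~2]{HL}; see also \cite{BKM,HLX}.

\begin{lemma}\label{lem:standard}
For functions $f$ and vector fields $w$ on $\TT$,
\begin{align}
 \|\nabla w\|_p&\le C_p\bigl(\|\dv w\|_p+\|\curl w\|_p\bigr),
   &&1<p<\infty,\label{eq:CZ}\\
 \|f\|_p&\le C\sqrt p\,\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p},
   &&2\le p<\infty,\label{eq:GN}
\end{align}
with an absolute constant in \eqref{eq:GN}. If $\rho\ge0$,
$\int\rho\,dx=M>0$ and $\|\rho\|_\gamma\le L$ with $\gamma>1$, then
\begin{equation}\label{eq:poincare}
 \|f\|_{H^1}\le C(M,L,\gamma)\bigl(\|\sqrt\rho f\|_2+\|\nabla f\|_2\bigr).
\end{equation}
For $2<q<\infty$,
\begin{equation}\label{eq:BKM}
 \|\nabla w\|_\infty\le C_q\bigl(\|\dv w\|_\infty+\|\curl w\|_\infty\bigr)
 \log\bigl(e+\|\nabla^2w\|_q\bigr)+C_q\bigl(1+\|\nabla w\|_2\bigr).
\end{equation}
\end{lemma}

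We also recall the basic fact about transport by a Lipschitz field; see,
for example, \cite{DL}.

\begin{lemma}\label{lem:transport}
Let $u\in L^1(0,T;W^{1,\infty})$ and $1<p<\infty$. Suppose that
$z\in L^\infty(0,T;L^p)$ and that the distribution $\dot z$ lies in
$L^1(0,T;L^p)$. Then $z\in C([0,T];L^p)$, the norm $\|z\|_p$ is
absolutely continuous, and
\[
 \frac{d}{dt}\|z\|_p\le\|\dv u\|_\infty\|z\|_p+\|\dot z\|_p .
\]
\end{lemma}

The last tool is an inequality of Brezis--Gallouet--Wainger
type~\cite{BG,BW} with two free radii.

\begin{lemma}\label{lem:pompeiu}
Let $4\le p<\infty$, $w\in W^{1,p}(\TT;\mathbb{R}^2)$ and
$g=(\dv w,\curl w)$. Whenever $0<a<r\le1/2$,
\begin{equation}\label{eq:pompeiu}
 \|w\|_\infty\le\frac{\|w\|_2}{r}
 +\sqrt{\log(r/a)}\,\|g\|_2+2a^{1-2/p}\|g\|_p .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $w$ smooth. Since
$(\partial_1+i\partial_2)(w_1-iw_2)=g_1+ig_2$, the Cauchy--Pompeiu
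formula on the disc $B_s(x)$ gives
\[
 |w(x)|\le\frac1{2\pi s}\int_{\partial B_s(x)}|w|\,d\ell
 +\frac1{2\pi}\int_{B_r(x)}\frac{|g(y)|}{|x-y|}\,dy,\qquad 0<s<r .
\]
Average this with respect to $2r^{-2}s\,ds$ on $(0,r)$. The first term
becomes the mean of $|w|$ over $B_r(x)$, which is at most
$r^{-1}\|w\|_2$. Split the second term at $|x-y|=a$ and apply H\"older's
inequality, using $p'=p/(p-1)\le4/3$ and
\[
 \int_{a<|y|<r}\frac{dy}{|y|^2}=2\pi\log\frac ra,\qquad
 \Bigl(\int_{|y|<a}\frac{dy}{|y|^{p'}}\Bigr)^{1/p'}
 =\Bigl(\frac{2\pi}{2-p'}\Bigr)^{1/p'}a^{1-2/p}\le3\pi a^{1-2/p}.
 \qedhere
\]
\end{proof}

\section{A priori estimates (I): an upper bound for the density}\label{sec:3}

Fix $T>0$. Throughout Sections~\ref{sec:3} and~\ref{sec:4}, $(\rho,u)$
is a solution in the class \eqref{eq:localclass} on an interval
$[0,T_1]$ with $T_1\le T$. In this section the positive constants $c$,
$C$ and $K$ depend only on $T$, $\mu$, $\gamma$, $M$ and upper bounds
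for $\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$. Put
\[
 h=2\mu+\rho,\qquad G=h\dv u-P,\qquad \omega=\curl u,\qquad
 F=(G,\mu\omega).
\]
The momentum equation is then a div--curl system for the vector field
$F$:
\begin{equation}\label{eq:mom}
 \rho\dot u=\nabla G+\mu\nabla^\perp\omega=(\dv F,\curl F).
\end{equation}
We shall follow the quantities
\begin{gather*}
 \cD=\int\bigl(h(\dv u)^2+\mu\omega^2\bigr)dx,\qquad
 J=\int\rho^{2\gamma-1}dx,\qquad
 E=4+J+\int\Bigl(\frac{G^2}h+\mu\omega^2\Bigr)dx,\\
 A=\|\sqrt\rho\,\dot u\|_2,\qquad B=\|\dot u\|_{H^1},\qquad H=\|F\|_\infty .
\end{gather*}
By \eqref{eq:localclass}, we have $u\in C_tH^2$,
$F\in C_tH^1\cap L^2_tH^2$, $F_t\in L^2_tL^2$ and
$\dot u\in L^2_tH^1$. This regularity justifies the computations below,
apart from one point addressed in Lemma~\ref{lem:A}. Differential
inequalities hold for almost every $t$. We repeatedly use
\begin{gather}
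 \frac d{dt}\int f\,dx=\int(\dot f+f\dv u)\,dx,\qquad
 \frac d{dt}\int\rho f\,dx=\int\rho\dot f\,dx,\label{eq:reynolds}\\
 \dv\dot w=D_t\dv w+\nabla u_j\cdot\partial_jw,\qquad
 \curl\dot w=D_t\curl w+\nabla^\perp u_j\cdot\partial_jw .\label{eq:commute}
\end{gather}

The mass equals $M$ at all times, and multiplying the momentum equation
by $u$ gives
$\frac d{dt}\int(\frac12\rho|u|^2+\frac P{\gamma-1})\,dx+\cD=0$.
Consequently
\begin{equation}\label{eq:energy}
 \sup_{0\le t\le T_1}\bigl(\|\sqrt\rho\,u\|_2+\|\rho\|_\gamma\bigr)
 +\int_0^{T_1}\cD\,dt\le C .
\end{equation}
Note also that $\mu\|\nabla u\|_2^2\le\cD$.

\subsection{Time integrability of the flux energy}

\begin{proposition}\label{prop:E}
There is a constant $K\ge1$ such that $\int_0^{T_1}E\,dt\le K$.
\end{proposition}

\begin{proof}
Since $G^2/h\le2h(\dv u)^2+2\rho^{2\gamma-1}$, we have
$E\le4+2\cD+3J$. It is therefore enough to bound $\int_0^{T_1}J\,dt$. Let
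\[
 b=\rho^{\gamma-1},\qquad v=\nabla\Delta^{-1}(b-\bar b).
\]
Then $\dv v=b-\bar b$, $\curl v=0$ and $\bar v=0$, so
$\|v\|_{W^{1,p}}\le C_p\|b\|_p$ for $1<p<\infty$ by \eqref{eq:CZ}.
Multiplying \eqref{eq:mom} by $v$ gives
$\int\rho\dot u\cdot v\,dx=-\int G(b-\bar b)\,dx$. As $\int Pb\,dx=J$,
this reads
\begin{equation}\label{eq:lions}
 J=\frac d{dt}\int\rho u\cdot v\,dx-\int\rho u\cdot\dot v\,dx
   +\int hb\dv u\,dx-\bar G\,\bar b .
\end{equation}
We have $hb^2\le C(1+\rho^{2\gamma-1})$, $\bar b\le C$ and
$|\bar G|\le(\bar h\cD)^{1/2}+\bar P$. Hence
\begin{equation}\label{eq:viscous}
 \Bigl|\int hb\dv u\,dx\Bigr|+|\bar G\,\bar b|\le C\sqrt{\cD(1+J)}+C .
\end{equation}

To estimate $\dot v$ we compute its divergence, curl and mean. From
$\dot b=(1-\gamma)b\dv u$, \eqref{eq:reynolds} and \eqref{eq:commute},
\begin{gather*}
 \dv\dot v=(1-\gamma)b\dv u+(\gamma-2)\int b\dv u\,dx
            +\nabla u_j\cdot\partial_jv,\\
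 \curl\dot v=\nabla^\perp u_j\cdot\partial_jv,\qquad
 \int\dot v\,dx=-\int v\dv u\,dx .
\end{gather*}
Choose the exponents
\[
 s=\frac{2\gamma-1}{\gamma-1}\in(2,\infty),\qquad
 \frac1m=\frac12+\frac1s .
\]
Then $1<m<2$, $W^{1,m}\hookrightarrow L^s$ and $\|b\|_s=J^{1/s}$. By
\eqref{eq:CZ} and H\"older's inequality,
\[
 \|\dot v\|_s\le C\|\dot v\|_{W^{1,m}}
 \le C\|\nabla u\|_2\bigl(\|b\|_s+\|v\|_{W^{1,s}}\bigr)
 \le C\sqrt{\cD}\,J^{1/s}.
\]
Moreover $\|\sqrt\rho\|_{4\gamma-2}=J^{1/(4\gamma-2)}$ and
$\frac1{4\gamma-2}+\frac1s=\frac12$. Therefore
\begin{equation}\label{eq:convective}
 \Bigl|\int\rho u\cdot\dot v\,dx\Bigr|
 \le\|\sqrt\rho\,u\|_2\,\|\sqrt\rho\|_{4\gamma-2}\,\|\dot v\|_s
 \le C\sqrt{\cD J}.
\end{equation}
With Young's inequality, \eqref{eq:lions}--\eqref{eq:convective} give
\begin{equation}\label{eq:J}
 J\le2\frac d{dt}\int\rho u\cdot v\,dx+C(1+\cD).
\end{equation}

Finally, let $p=\gamma/(\gamma-1)$. Since
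$W^{1,p}\hookrightarrow L^{2p}$ and $\|b\|_p=\|\rho\|_\gamma^{\gamma-1}$,
\[
 \Bigl|\int\rho u\cdot v\,dx\Bigr|
 \le\|\sqrt\rho\,u\|_2\,\|\sqrt\rho\|_{2\gamma}\,\|v\|_{2p}\le C
\]
at every time. Integrating \eqref{eq:J} and using \eqref{eq:energy}
completes the proof.
\end{proof}

\subsection{Two differential inequalities}

Let $W=|\nabla u|+\rho^{\gamma-1}$. Since $\dv u=(G+P)/h$ and
$0\le P\le h\rho^{\gamma-1}$, we have
\begin{equation}\label{eq:pointwise}
 -\dv u\le H/h,\qquad |F|\le ChW,
\end{equation}
and \eqref{eq:CZ} gives
\begin{equation}\label{eq:W}
 \|W\|_p\le C\bigl(\|G/h\|_p+\|\omega\|_p+\|\rho^{\gamma-1}\|_p\bigr),
 \qquad p=2,4 .
\end{equation}
In particular $\|W\|_2^2\le CE$. By \eqref{eq:commute} with $w=u$ and
the continuity equation,
\begin{equation}\label{eq:Gdot}
 \dot G=h\dv\dot u+Q,\qquad \dot\omega=\curl\dot u-\omega\dv u,
\end{equation}
where
\[
 Q=\gamma P\dv u-\rho(\dv u)^2-h\nabla u_j\cdot\partial_ju,\qquad
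 |Q|\le ChW^2 .
\]
Define the nondecreasing, absolutely continuous function
\begin{equation}\label{eq:R}
 R(t)=4+\|\rho_0\|_\infty+\int_0^tH\,ds .
\end{equation}

\begin{lemma}\label{lem:E}
On $[0,T_1]$,
\begin{gather}
 E'+2A^2\le CHE,\label{eq:Eineq}\\
 \|\rho\|_\infty\le R,\qquad \log E\le CR .\label{eq:Rdom}
\end{gather}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:mom} by $\dot u$ gives
$A^2=-\int(G\dv\dot u+\mu\omega\curl\dot u)\,dx$. Hence, by
\eqref{eq:reynolds}, \eqref{eq:Gdot} and \eqref{eq:pointwise},
\begin{align*}
 \frac d{dt}\int\Bigl(\frac{G^2}h+\mu\omega^2\Bigr)dx+2A^2
 &=\int\Bigl(\frac{2GQ}h+\frac{h+\rho}{h^2}\,G^2\dv u
      -\mu\omega^2\dv u\Bigr)dx\\
 &\le CH\|W\|_2^2\le CHE .
\end{align*}
Also $J'=-(2\gamma-2)\int\rho^{2\gamma-1}\dv u\,dx\le CHJ$ by
\eqref{eq:pointwise}. This proves \eqref{eq:Eineq}. Since $E(0)\le C$,
it follows that $\log E\le CR$. Finally,
$\dot\rho=-\rho\dv u\le H$ by \eqref{eq:pointwise}, and integration
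along particle paths gives $\rho\le R$.
\end{proof}

From $\rho\le R$, \eqref{eq:mom} and \eqref{eq:CZ} we obtain
\begin{equation}\label{eq:F}
 \|F\|_2\le C\sqrt{RE},\qquad
 \|\nabla F\|_2\le C\|\rho\dot u\|_2\le C\sqrt R\,A .
\end{equation}
The next lemma is Hoff's estimate~\cite{Hoff}, derived from the stress
as in \cite{FJLL2}. Any fixed power of $R$ on its right-hand side would
serve our purpose.

\begin{lemma}\label{lem:A}
The function $A^2$ is absolutely continuous on $[0,T_1]$, and
\begin{equation}\label{eq:Aineq}
 (A^2)'+cB^2\le CR^{4\gamma}E(E+A^2).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{eq:mom} as $\rho\dot u_i=\partial_jS_{ij}$, where
$S_{11}=S_{22}=G$ and $S_{12}=-S_{21}=\mu\omega$. The operator
$f\mapsto f_t+\dv(fu)$ turns this into
\begin{equation}\label{eq:hoff}
 (\rho\dot u_i)_t+\dv(\rho\dot u_i\,u)
 =\partial_j\bigl(\dot S_{ij}+S_{ij}\dv u-S_{ik}\partial_ku_j\bigr).
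\end{equation}
This identity and \eqref{eq:localclass} show that
$\sqrt\rho\,\dot u\in L^2_tH^1\cap H^1_tH^{-1}$. Thus $A^2$ is
absolutely continuous, and we may test \eqref{eq:hoff} with $\dot u_i$.
Since
$\dot S_{ij}\partial_j\dot u_i=\dot G\dv\dot u+\mu\dot\omega\curl\dot u$,
\eqref{eq:Gdot} and \eqref{eq:pointwise} yield
\[
 \frac12(A^2)'+\int\bigl(h(\dv\dot u)^2+\mu(\curl\dot u)^2\bigr)dx
 \le C\int hW^2|\nabla\dot u|\,dx .
\]
The integral on the left is at least $\mu\|\nabla\dot u\|_2^2$, and
$h\le CR$. Hence
\[
 (A^2)'+\mu\|\nabla\dot u\|_2^2\le CR^2\|W\|_4^4 .
\]
By \eqref{eq:W}, \eqref{eq:GN} and \eqref{eq:F},
\[
 \|W\|_4^4\le C\|F\|_2^2\|F\|_{H^1}^2+CR^{4\gamma-4}
 \le CR^2E(E+A^2)+CR^{4\gamma-4}.
\]
It remains to use $B^2\le C(A^2+\|\nabla\dot u\|_2^2)$, which follows
from \eqref{eq:poincare} and \eqref{eq:energy}.
\end{proof}

\subsection{The density bound}

With $K$ from Proposition~\ref{prop:E}, set
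\[
 \sigma(t)=\frac1K\int_0^tE\,ds,\qquad \kappa=E\log\frac e\sigma .
\]
Then $t/K\le\sigma\le1$, $\sigma'\le E\le\kappa$, and a change of
variables gives
\begin{equation}\label{eq:kappa}
 \int_0^{T_1}\kappa\,dt\le K\int_0^1\log\frac es\,ds=2K .
\end{equation}
Our Lyapunov function $\Phi$ and its dissipation $Z$ are defined by
\begin{equation}\label{eq:Phi}
 Y=E^2+\sigma A^2,\qquad
 \Phi=R+\log E+\frac{\log Y}{R^{4\gamma}},\qquad
 Z=\frac{A^2}E+\frac{\sigma B^2}{R^{4\gamma}Y}.
\end{equation}
Note that $\Phi\ge R\ge4$. Since $\sigma(0)=0$, the value $\Phi(0)$ does
not involve $A(0)$, and $\Phi(0)\le C$.

\begin{lemma}\label{lem:Phi}
We have $\Phi'+cZ\le C(H+E)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Eineq} and $\sigma'\le E$, we have
$2EE'+\sigma'A^2\le CHE^2$. Adding $\sigma$ times \eqref{eq:Aineq} and
using $\sigma(E+A^2)\le Y$, we get
\[
 Y'+c\sigma B^2\le C\bigl(H+R^{4\gamma}E\bigr)Y .
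\]
Because $R'\ge0$ and $\log Y\ge0$,
\[
 \Bigl(\frac{\log Y}{R^{4\gamma}}\Bigr)'\le\frac{Y'}{R^{4\gamma}Y}
 \le-c\,\frac{\sigma B^2}{R^{4\gamma}Y}+C(H+E).
\]
Now add $R'=H$ and $(\log E)'\le-2A^2/E+CH$.
\end{proof}

\begin{lemma}\label{lem:H}
For every $\eps\in(0,1)$ and almost every $t\in(0,T_1)$,
\begin{equation}\label{eq:H}
 H\le C\eps Z+C_\eps\,\kappa\,R\log R,
\end{equation}
where $C$ is independent of $\eps$.
\end{lemma}

\begin{proof}
At a fixed time, apply Lemma~\ref{lem:pompeiu} to $w=F$. By
\eqref{eq:mom}, $g=\rho\dot u$. We take
\[
 p=R\ge4,\qquad r=\frac1{\sqrt E}\le\frac12,\qquad
 a=\frac{\eps^2\sigma}{R^{4\gamma+2}\sqrt E}<r
\]
and estimate the three terms of \eqref{eq:pompeiu} in turn.

By \eqref{eq:F}, the first term is at most $C\sqrt R\,E$.

For the second, $\log(r/a)\le C_\eps\log(e/\sigma)\log R$. Hence
\[
 \sqrt{\log(r/a)}\,\|\rho\dot u\|_2\le\sqrt{R\log(r/a)}\,A
 \le\eps\frac{A^2}E+C_\eps\,\kappa\,R\log R .
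\]

For the third, \eqref{eq:GN} gives $\|\rho\dot u\|_p\le CR^{3/2}B$. We
have $(\eps^2\sigma)^{1-2/p}\le\eps\sqrt\sigma$ because $p\ge4$, and
$(R^{4\gamma+2}\sqrt E)^{2/p}\le C$ because $p=R$ and $\log E\le CR$.
Therefore
\[
 a^{1-2/p}\|\rho\dot u\|_p
 \le\frac{C\eps}{R^{4\gamma}}\,\frac{\sqrt\sigma\,B}{\sqrt E}
 \le\frac{C\eps}{R^{4\gamma}}\Bigl(\frac{\sigma B^2}Y+\frac YE\Bigr)
 \le C\eps(Z+E),
\]
where the last step uses $Y/E\le E+A^2/E$. Since $E\le\kappa$, the three
bounds add up to \eqref{eq:H}.
\end{proof}

\begin{proposition}\label{prop:density}
For every $\gamma>1$,
\begin{equation}\label{eq:low}
 \sup_{0\le t\le T_1}\bigl(\|\rho\|_\infty+\|u\|_{H^1}+\|F\|_2+tA^2\bigr)
 +\int_0^{T_1}(A^2+tB^2)\,dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
Insert \eqref{eq:H} into Lemma~\ref{lem:Phi} and fix $\eps$ so small
that the term containing $Z$ is absorbed. Since $R\le\Phi$,
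\begin{equation}\label{eq:osgood}
 \Phi'+cZ\le C\kappa\,\Phi\log\Phi .
\end{equation}
By \eqref{eq:kappa}, $\log\log\Phi(t)\le\log\log\Phi(0)+2CK$. Thus
$\Phi\le C$, and integrating \eqref{eq:osgood} gives
$\int_0^{T_1}Z\,dt\le C$. By \eqref{eq:Phi}, the quantities $R$, $E$ and
$Y$ are bounded. Now \eqref{eq:low} follows from $t\le K\sigma$,
\eqref{eq:Rdom}, \eqref{eq:F}, the bound $\|\nabla u\|_2^2\le CE$, and
\eqref{eq:poincare}.
\end{proof}

\section{A priori estimates (II): higher-order estimates}\label{sec:4}

The gradient of the density is controlled by the logarithmic Gronwall
argument of \cite{HLX,HL}. In this section $C$ may also depend on
$q\in(2,\infty)$ and on an upper bound for $\|\rho_0\|_{W^{1,q}}$.

\begin{lemma}\label{lem:high}
We have
\begin{gather*}
 \sup_{0\le t\le T_1}
 \bigl(\|\rho\|_{W^{1,q}}+\|\rho_t\|_2+t\|u\|_{H^2}^2\bigr)\le C,\\
 \int_0^{T_1}\Bigl(\|\nabla u\|_\infty+\|u\|_{W^{2,q}}^{1+1/q}
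 +t\|u\|_{W^{2,q}}^2+\|u\|_{H^2}^2+\|\sqrt\rho\,u_t\|_2^2
 +t\|u_t\|_{H^1}^2\Bigr)dt\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Let $g=e+\|F\|_{W^{1,q}}$ and $y=e+\|\nabla\rho\|_q$. Then $H\le Cg$,
and $g\le C(1+\|\rho\dot u\|_q)$ by \eqref{eq:mom}, \eqref{eq:CZ} and
\eqref{eq:low}. Fix $\theta\in(\frac2{q+1},\frac2q)$ and define
$m\in(q,\infty)$ by $\frac1q=\frac\theta2+\frac{1-\theta}m$. Then
\[
 \|\rho\dot u\|_q\le\|\rho\dot u\|_2^\theta\|\rho\dot u\|_m^{1-\theta}
 \le CA^\theta B^{1-\theta}\le Ct^{-(1-\theta)/2}\bigl(A+\sqrt t\,B\bigr).
\]
The last factor is bounded in $L^2(0,T_1)$ by \eqref{eq:low}, and
$t^{-(1-\theta)/2}\in L^{2(q+1)/(q-1)}(0,T)$. Hence
\begin{equation}\label{eq:g}
 \int_0^{T_1}\bigl(g^{1+1/q}+tg^2\bigr)dt\le C .
\end{equation}

Since $\dv u=(G+P)/h$ and $\rho$ is bounded,
\begin{equation}\label{eq:graddiv}
 |\nabla\dv u|+|\nabla\omega|\le C|\nabla F|+C(1+|G|)|\nabla\rho| .
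\end{equation}
Thus \eqref{eq:CZ} and \eqref{eq:BKM} give
\begin{equation}\label{eq:W2q}
 \|u\|_{W^{2,q}}\le Cgy,\qquad \|\nabla u\|_\infty\le Cg\log(gy).
\end{equation}
The continuity equation implies
\begin{equation}\label{eq:gradrho}
 D_t\partial_i\rho=-\partial_iu\cdot\nabla\rho-\partial_i\rho\dv u
 -\rho\,\partial_i\dv u .
\end{equation}
By Lemma~\ref{lem:transport} and \eqref{eq:W2q},
$y'\le C(g\log g)\,y\log y$. The coefficient is integrable by
\eqref{eq:g}, so $y\le C$. The first three terms of the integral in the
lemma are now controlled by \eqref{eq:g} and \eqref{eq:W2q}.

Next take $L^2$ norms in \eqref{eq:graddiv} and in
$\rho_t=-u\cdot\nabla\rho-\rho\dv u$. Using
$H^1\hookrightarrow L^{2q/(q-2)}$ and \eqref{eq:F}, we find
\[
 \|u\|_{H^2}\le C(1+\|F\|_{H^1})\le C(1+A),\qquad
 \|\rho_t\|_2\le C\|u\|_{H^1}\le C .
\]
Finally, $u_t=\dot u-u\cdot\nabla u$ gives
\[
 \|\sqrt\rho\,u_t\|_2\le A+C\|u\|_{H^1}\|u\|_{H^2}\le C(1+A),\qquad
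 \|u_t\|_{H^1}\le B+C\|u\|_{H^2}^2\le B+C(1+A^2).
\]
Since $tA^4\le CA^2$, the remaining bounds follow from \eqref{eq:low}.
\end{proof}

\section[Proof of the main theorem]{Proof of Theorem~\ref{thm:main}}\label{sec:5}

\begin{proposition}\label{prop:global}
The solution of Lemma~\ref{lem:local} extends to all $t>0$ and satisfies
\eqref{eq:localclass} on every bounded time interval.
\end{proposition}

\begin{proof}
Suppose that its maximal existence time $T^*$ is finite. Apply
Proposition~\ref{prop:density} and Lemma~\ref{lem:high} with $T=T^*$ and
$q=4$, and let $T_1\uparrow T^*$. On $I=[T^*/2,T^*)$ the norms
$\|\rho\|_{W^{1,4}}$ and $\|u\|_{H^2}$ are bounded, and $B\in L^2(I)$.
Also
\[
 \rho\ge(\inf\rho_0)\exp\Bigl(-\int_0^{T^*}\|\dv u\|_\infty\,dt\Bigr)>0 .
\]
Let constants now depend on these bounds. By \eqref{eq:mom} and
\eqref{eq:CZ},
\[
 \|F\|_{H^2}\le C(1+\|\rho\dot u\|_{H^1})\le C(1+B).
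\]
Differentiating $\dv u=(G+P)/h$ twice gives
\[
 |\nabla^2\dv u|\le C\bigl(|\nabla^2G|+|\nabla G||\nabla\rho|
 +(1+|G|)(|\nabla^2\rho|+|\nabla\rho|^2)\bigr).
\]
Hence $\|u\|_{H^3}\le C(1+B)(1+\|\nabla^2\rho\|_2)$ on $I$.
Differentiating \eqref{eq:gradrho} and applying
Lemma~\ref{lem:transport}, we obtain
\begin{align*}
 \frac d{dt}\|\nabla^2\rho\|_2
 &\le C\bigl(\|\nabla u\|_\infty\|\nabla^2\rho\|_2
   +\|\nabla^2u\|_4\|\nabla\rho\|_4+\|\nabla^3u\|_2\bigr)\\
 &\le C\bigl(1+B+\|\nabla u\|_\infty\bigr)\bigl(1+\|\nabla^2\rho\|_2\bigr).
\end{align*}
So $\|\rho\|_{H^2}$ is bounded on $I$. Lemma~\ref{lem:local}, applied at
a time close to $T^*$, continues the solution beyond $T^*$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Let $j_\delta\ge0$ be a mollifier, $0<\delta<1$, and
put
\[
 \rho_0^\delta=(1-\delta)\,j_\delta*\rho_0+\delta M,\qquad
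 u_0^\delta=j_\delta*u_0 .
\]
These data are smooth and converge to $(\rho_0,u_0)$ in
$W^{1,q}\times H^1$. The density $\rho_0^\delta$ is positive and has
mass $M$. The norms $\|\rho_0^\delta\|_\infty$,
$\|\rho_0^\delta\|_{W^{1,q}}$ and $\|u_0^\delta\|_{H^1}$ do not exceed
those of the original data. Proposition~\ref{prop:global} provides
global solutions $(\rho^\delta,u^\delta)$, for which
Proposition~\ref{prop:density} and Lemma~\ref{lem:high} hold uniformly
in $\delta$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, along a
sequence $\delta\to0$,
\[
 \rho^\delta\to\rho\ \text{ in }C(\TT\times[0,T]),\qquad
 u^\delta\to u\ \text{ in }C([\tau,T];H^1)
\]
for all $0<\tau<T<\infty$. This suffices to pass to the limit in
\eqref{eq:system} in the sense of distributions, and it gives
\eqref{eq:mainbound} and $\rho(0)=\rho_0$. Weak lower semicontinuity on
$[\tau,T]$, followed by $\tau\to0$, bounds all the norms in
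\eqref{eq:class}. In particular, \eqref{eq:system} holds almost
everywhere.

The right-hand side of \eqref{eq:gradrho} lies in $L^1(0,T;L^q)$, so
$\rho\in C([0,T];W^{1,q})$ by Lemma~\ref{lem:transport}. As in
Remark~\ref{rem:trace}, $(\rho^\delta u^\delta)_t$ is bounded in
$L^2(0,T;L^2)$. Hence
$\|(\rho^\delta u^\delta)(t)-\rho_0^\delta u_0^\delta\|_2\le C\sqrt t$,
and the limit attains the initial momentum.

\smallskip
\emph{Uniqueness.} We use an energy estimate for the difference with a
time-weighted Gronwall argument; compare \cite{Germain,JLi}. Let
$(\rho,u)$ and $(\tilde\rho,\tilde u)$ be solutions in the class
\eqref{eq:class} with the same data. Constants may now depend on their
norms. The differences $\eta=\rho-\tilde\rho$ and $w=u-\tilde u$ satisfy
\begin{align}
 \eta_t+\tilde u\cdot\nabla\eta
 &=-\eta\dv\tilde u-\rho\dv w-w\cdot\nabla\rho,\label{eq:diffrho}\\
 \rho(w_t+u\cdot\nabla w)
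 &=\mu\Delta w+\nabla\bigl((\mu+\rho)\dv w+\eta\dv\tilde u
      -\rho^\gamma+\tilde\rho^\gamma\bigr)\notag\\
 &\quad-\rho w\cdot\nabla\tilde u
      -\eta(\tilde u_t+\tilde u\cdot\nabla\tilde u).\label{eq:diffu}
\end{align}
The last two terms of \eqref{eq:diffrho} are bounded in $L^2$ by
$C\|w\|_{H^1}$. Since $\eta(0)=0$, Lemma~\ref{lem:transport} and
Gronwall's inequality give
\begin{equation}\label{eq:eta}
 \|\eta(t)\|_2^2\le C\Bigl(\int_0^t\|w\|_{H^1}ds\Bigr)^2
 \le Ct\int_0^t\|w\|_{H^1}^2ds .
\end{equation}

Let $k=1+\|\tilde u\|_{W^{2,q}}+\|\tilde u_t\|_{H^1}$. Then
$tk^2\in L^1(0,T)$ and
\[
 \|\nabla\tilde u\|_\infty+\|\tilde u_t+\tilde u\cdot\nabla\tilde u\|_4\le Ck,
 \qquad |\rho^\gamma-\tilde\rho^\gamma|\le C|\eta| .
\]
Multiplying \eqref{eq:diffu} by $w$, we obtain for $t>0$
\[
 \frac12\frac d{dt}\|\sqrt\rho\,w\|_2^2+\mu\|\nabla w\|_2^2
 \le\|\nabla\tilde u\|_\infty\|\sqrt\rho\,w\|_2^2+Ck\|\eta\|_2\|w\|_{H^1}.
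\]
Set $X=\|\sqrt\rho\,w\|_2^2+c\int_0^t\|w\|_{H^1}^2ds$ with $c>0$ small.
By \eqref{eq:poincare}, Young's inequality and \eqref{eq:eta},
\[
 X'\le C\bigl(1+\|\nabla\tilde u\|_\infty+tk^2\bigr)X,
\]
and the coefficient is integrable on $(0,T)$. As $t\to0$,
Remark~\ref{rem:trace} shows that
$\rho w=(\rho u-\tilde\rho\tilde u)-\eta\tilde u$ tends to zero in
$L^2$, while $w$ stays bounded in $L^2$. Thus $X(0+)=0$, and Gronwall's
inequality gives $X\equiv0$. Hence $w=0$, and $\eta=0$ by
\eqref{eq:eta}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BKM} J.~T. Beale, T. Kato and A. Majda, Remarks on the
breakdown of smooth solutions for the 3-D Euler equations,
\emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{BG} H. Brezis and T. Gallouet, Nonlinear Schr\"odinger
evolution equations, \emph{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{BW} H. Brezis and S. Wainger, A note on limiting cases of
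Sobolev embeddings and convolution inequalities,
\emph{Comm. Partial Differential Equations} 5 (1980), 773--789.

\bibitem{Desjardins} B. Desjardins, Regularity of weak solutions of the
compressible isentropic Navier--Stokes equations,
\emph{Comm. Partial Differential Equations} 22 (1997), 977--1008.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, Ordinary differential
equations, transport theory and Sobolev spaces,
\emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FHL} J. Fan, X. Huang and M. Lei, Global strong solvability of
the two-dimensional compressible Navier--Stokes equations for large
initial data, arXiv:2611.29893 (2026).

\bibitem{FJLL} X. Fan, S. Jiang, J. Li and B. L\"u, Global strong
solutions and large-time behavior for the two-dimensional compressible
flow with general bulk viscosity, arXiv:2611.20577 (2026).

\bibitem{FJLL2} X. Fan, S. Jiang, J. Li and B. L\"u, Global dynamics of
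large smooth solutions to the two-dimensional compressible
Navier--Stokes system with Navier-slip boundary conditions,
arXiv:2611.20264 (2026).

\bibitem{FLL} X. Fan, J. Li and J. Li, Global existence of strong and
weak solutions to 2D compressible Navier--Stokes system in bounded
domains with large data and vacuum,
\emph{Arch. Ration. Mech. Anal.} 245 (2022), 239--278.

\bibitem{Germain} P. Germain, Weak-strong uniqueness for the isentropic
compressible Navier--Stokes system,
\emph{J. Math. Fluid Mech.} 13 (2011), 137--146.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations
for multidimensional compressible flow with discontinuous initial data,
\emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{HL} X. Huang and J. Li, Existence and blowup behavior of global
strong solutions to the two-dimensional barotropic compressible
Navier--Stokes system with vacuum and large initial data,
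\emph{J. Math. Pures Appl.} 106 (2016), 123--154; arXiv:1205.5342.

\bibitem{HL2} X. Huang and J. Li, Global well-posedness of classical
solutions to the Cauchy problem of two-dimensional barotropic
compressible Navier--Stokes system with vacuum and large initial data,
\emph{SIAM J. Math. Anal.} 54 (2022), 3192--3214.

\bibitem{HLX} X. Huang, J. Li and Z. Xin, Serrin-type criterion for the
three-dimensional viscous compressible flows,
\emph{SIAM J. Math. Anal.} 43 (2011), 1872--1886.

\bibitem{JWX} Q. Jiu, Y. Wang and Z. Xin, Global well-posedness of 2D
compressible Navier--Stokes equations with large data and vacuum,
\emph{J. Math. Fluid Mech.} 16 (2014), 483--521.

\bibitem{JLi} Jinkai Li, Local existence and uniqueness of strong
solutions to the Navier--Stokes equations with nonnegative density,
\emph{J. Differential Equations} 263 (2017), 6512--6536.

\bibitem{LLY} Q. Li, Z. Liang and Z. Ye, Global large-data strong
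solutions to the 2D barotropic compressible Navier--Stokes equations
with linear bulk viscosity, arXiv:2611.29247 (2026).

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid
Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{Perepelitsa} M. Perepelitsa, On the global existence of weak
solutions for the Navier--Stokes equations of compressible fluid flows,
\emph{SIAM J. Math. Anal.} 38 (2006), 1126--1153.

\bibitem{SS} R. Salvi and I. Stra\v{s}kraba, Global existence for
viscous compressible fluids and their behavior as $t\to\infty$,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 40 (1993), 17--51.

\bibitem{Solonnikov} V.~A. Solonnikov, Solvability of the
initial-boundary-value problem for the equations of motion of a viscous
compressible fluid, \emph{J. Soviet Math.} 14 (1980), 1120--1133.

\bibitem{VK} V.~A. Vaigant and A.~V. Kazhikhov, On existence of global
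solutions to the two-dimensional Navier--Stokes equations for a
compressible viscous fluid, \emph{Siberian Math. J.} 36 (1995),
1108--1141.

\end{thebibliography}
\end{document}
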